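\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tF}{\mathsf F}
\newcommand{\tG}{\mathsf G}
\newcommand{\tH}{\mathsf H}
\newcommand{\tN}{\mathsf N}

\title{The Fibonacci bound and the length of Lucas chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many steps does it take to reach $n$ from $1$ if two numbers may be added only when their difference is already known? Such computations are called Lucas chains, or differential addition chains. Write $\lg=\log_2$. Montgomery's ladder uses $2\lg n+O(1)$ steps, and by theorems of Montgomery and Kutz all primes and almost all integers need $(1.4404\ldots-o(1))\lg n$ steps, the rate of the Fibonacci numbers. We show that neither constant is optimal. Almost every integer and almost every prime needs more than $1.46\lg n$ steps, even if subtractions are allowed, and the exceptional set has a power saving. In the other direction, $1.942\lg n$ steps suffice for every large $n$, and $1.72\lg n$ steps suffice for almost every $n$. The lower bound is elementary. It rests on cutting a chain at the places where two terms generate all the larger ones.
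\end{abstract}

\section{Introduction}\label{sec:intro}

Start from $1$ and form new numbers one at a time, with the rule that $x+y$ may be formed from earlier numbers $x\ge y$ only if $x-y$ is zero or an earlier number. The result is a \emph{Lucas chain} \cite{Mont83}. The rule comes from identities such as $V_{x+y}=V_xV_y-V_{x-y}$ for Lucas sequences, and it also governs elliptic curve arithmetic on $x$-coordinates \cite{Mont87,CS}. In these applications one can equally well recover $x-y$ from $x$, $y$, and $x+y$. A chain that may use both operations will be called a \emph{differential chain}. Let $L(n)$ and $\ell(n)$ be the least numbers of steps in a Lucas chain and in a differential chain containing $n$, so that $\ell(n)\le L(n)$. How large are they for a typical $n$?

For $n=89$, Montgomery's binary ladder gives $1,2,3,5,6,11,12,22,23,44,45,89$, with eleven steps, while the Fibonacci chain $1,2,3,5,8,13,21,34,55,89$ has nine. The ladder always takes $2\lg n+O(1)$ steps. Montgomery \cite{Mont83} proved that a Lucas chain for a prime grows no faster than the Fibonacci numbers. Thus $L(p)\ge\log_\varphi p-O(1)$, where
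\[
\varphi=\frac{1+\sqrt5}2,\qquad \log_\varphi n=(1.4404\ldots)\lg n .
\]
Composite numbers can do better, since $L(2^k)=k$, but Kutz \cite{Kutz} showed that $L(n)\ge(1-\varepsilon)\log_\varphi n$ for almost all $n$. For ordinary addition chains the corresponding growth bound, $\lg n$, is asymptotically attained as $n\to\infty$ \cite{Brauer}. The results of Montgomery and Kutz leave open whether the Fibonacci bound is attained in the same way, for all $n$ or at least for most. The answer is no.

\begin{maintheorem}[Theorem~\ref{thm:lower}]\label{thm:A}
There is $\kappa>0$ such that
\begin{align*}
\#\{n\le X:\ \ell(n)\le1.46\lg n\}&=O(X^{1-\kappa}),\\
\#\{p\le X\text{ prime}:\ \ell(p)\le1.46\lg p\}&=O(X^{0.99}).
\end{align*}
In particular $L(n)\ge\ell(n)>1.013\log_\varphi n$ for almost all integers and for almost all primes.
\end{maintheorem}

\paragraph{Upper bounds} Chains much shorter than the ladder are found in practice. Montgomery's algorithm PRAC comes within $8\%$ of his lower bound on average over the primes below $10^6$ \cite{Mont83}; see also \cite{Bleich,Bern,BCL}. That evidence is experimental, and we know of no earlier proof of a constant below $2$ that is valid for all large $n$.

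\begin{maintheorem}[Theorem~\ref{thm:all}]\label{thm:B}
We have
\[
\limsup_{n\to\infty}\frac{L(n)}{\lg n}\le\frac{17}{\lg432}=1.9417\ldots.
\]
\end{maintheorem}

For most $n$, known results towards Zaremba's conjecture give more.

\begin{maintheorem}[Theorems~\ref{thm:lower} and~\ref{thm:typical}]\label{thm:C}
There is $c>0$ such that all but $O(Xe^{-c\sqrt{\log X}})$ integers $2\le n\le X$ satisfy
\[
1.46<\frac{\ell(n)}{\lg n}\le\frac{L(n)}{\lg n}\le1.72 .
\]
In particular this holds for almost all primes.
\end{maintheorem}

We do not determine the true constants, and we do not prove that the ratios converge on a set of density one. No proof depends on a computer search. The few numerical evaluations are listed in Appendix~\ref{app:num}.

\paragraph{Method} A chain that grows almost at the Fibonacci rate can afford few steps of any other kind, so one expects too few such chains to reach most integers. The obstacle is that these other steps are not drawn from a bounded list. When a chain has $m$ terms of comparable size, the next step may have on the order of $m^2$ possibilities, and a direct count of chains loses an unbounded factor for each wasted step. For ordinary addition chains this freedom is real, and Brauer's construction exploits it.

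We therefore count values instead of chains. Every term $z$ is an integer combination of two earlier terms that are both at least $z/3$. If the sorted terms satisfy $a_{k+1}>3a_{k-2}$, then everything above $a_k$ is generated by $a_k$ and $a_{k-1}$, and we call $k$ a \emph{cut}. However complicated the chain is between two consecutive cuts, its effect is a $2\times2$ integer matrix, and only exponentially many effects can occur (Proposition~\ref{prop:block}). Between cuts the growth rate is at most $3^{1/3}<\varphi$. Three linear forms in the last three terms then compare the loss of growth with the gain in choice (Lemma~\ref{lem:forms}).

For Theorem~\ref{thm:B} we run a mixed binary and ternary ladder on pairs $(y,y+d)$. It beats the binary ladder on random digits, and a suitable choice of $d$ makes the digits behave randomly for any given $n$. Theorem~\ref{thm:C} uses chains built from continued fractions.

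\paragraph{Related work} The closest earlier results are those of Montgomery \cite{Mont83} and Kutz \cite{Kutz}; see also \cite[pp.~169--171]{Guy} and \cite[Sect.~6]{CS}. Lemmas~\ref{lem:growth} and~\ref{lem:split} extend Montgomery's Fibonacci bound and decomposition theorem to chains with subtractions, and the passage from primes to almost all integers follows Kutz. Chains from continued fractions and ternary steps both appear in \cite{Mont83}. Counting short chains to bound the typical length goes back to Erd\H os \cite{Erdos}. Chaudhary and Khandelwal \cite[Thm.~B]{CK} use the scarcity of continued fractions of nearly golden growth to separate the typical size of a spacing statistic from its lower limit. The scheme of Section~\ref{sec:typical} is that of their Theorem~C: a transfer operator bound is compared with Kan's count of numerators \cite{Kan}, which refines work of Bourgain and Kontorovich \cite{BK}. Bounding matrix products by finitely many linear forms is standard in the theory of the joint spectral radius \cite{GP}. The polynomial expansion in Section~\ref{sec:all} is a device of Postnikov \cite{Post}.

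\paragraph{Organization} Section~\ref{sec:notation} sets up the terminology. Section~\ref{sec:cuts} describes the structure of a chain, and Section~\ref{sec:lower} deduces Theorem~\ref{thm:A}. The two upper bounds are proved in Sections~\ref{sec:all} and~\ref{sec:typical}, and Section~\ref{sec:open} lists what remains open.

\section{Notation}\label{sec:notation}

\paragraph{Chains} A \emph{chain} of length $r$ is a sequence of $r+1$ distinct positive integers, beginning with $1$, in which each later term $z$ is obtained from earlier terms $x\ge y$ in one of two ways:
\begin{itemize}
\item as a \emph{sum} $z=x+y$, where $x-y$ is zero or an earlier term;
\item as a \emph{difference} $z=x-y$, where $x+y$ is an earlier term.
\end{itemize}
One such derivation is fixed for each term and regarded as part of the chain. Lucas chains are those that use only sums. The words \emph{earlier}, \emph{first}, and \emph{precedes} refer to the order of the sequence. The same terms in increasing order are written
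\[
1=a_0<a_1<\dots<a_r .
\]
If $r\ge1$, then $a_1=2$.

\paragraph{Parents} The \emph{parents} of $z$ are $x$ and $w$, where $w=\max(y,x-y)$ for a sum and $w=x+y$ for a difference. \emph{Ancestors} are parents, parents of parents, and so on. In both cases $z$ equals $x+w$ or $2x-w$, and all of $x$, $y$, $x+y$, $x-y$ are integer combinations of the parents. Moreover
\begin{equation}\label{eq:parents}
\begin{aligned}
&x/2\le w\le x<z,\quad x\ge z/2,\quad w\ge z/3&&\text{for a sum},\\
&z<x<w<2x&&\text{for a difference}.
\end{aligned}
\end{equation}
The bound $w\ge z/3$ follows from $z=2y+(x-y)$. Thus both parents are always at least $z/3$.

\section{Primitive chains and cuts}\label{sec:cuts}

\subsection{Reduction to primitive chains}

\begin{lemma}\label{lem:growth}
Let $1\le k<r$, and suppose that some term larger than $a_k$ is not divisible by $a_k$. The first such term $z$ is a sum, its parents satisfy $x\le a_k$ and $w\le a_{k-1}$, and $a_{k+1}\le z\le a_k+a_{k-1}$.
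\end{lemma}

\begin{proof}
A parent of $z$ that is at least $a_k$ is divisible by $a_k$, by the choice of $z$. So some parent is smaller than $a_k$. By \eqref{eq:parents}, $z$ is a sum, $w\le a_{k-1}$, and $x\le2w<2a_k$. Since $x$ is either smaller than $a_k$ or divisible by it, $x\le a_k$. Finally $z=x+y\le x+w$.
\end{proof}

Call a chain \emph{primitive} if the hypothesis of Lemma~\ref{lem:growth} holds for every $1\le k<r$. Let $\ell_0(n)$ be the least length of a primitive chain containing $n$, with $\ell_0(n)=\infty$ if there is none.

\begin{lemma}[Splitting]\label{lem:split}
Every $n\ge2$ has a factorization $n=n_1\cdots n_t$, with all $n_i\ge2$, such that $\ell(n)\ge\ell_0(n_1)+\dots+\ell_0(n_t)$.
\end{lemma}

\begin{proof}
Take a chain of length $r=\ell(n)$ containing $n$. If it is primitive, take $t=1$. Otherwise there is $1\le k<r$ such that $a=a_k$ divides every larger term. The first term larger than $a$ is a sum of terms at most $a$, so it is $a+a$. Hence $a$ precedes all larger terms.

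Let $z>a$ be a term, so that $z\ge2a$. If $z$ is a difference, both parents exceed $a$. If $z$ is a sum, then either $x=y=a$, or $x\ge2a$ and $w\ge a$. In every case the parents are multiples of $a$, and so is every number in the derivation of $z$. Therefore the terms $z\ge a$, divided by $a$, form a chain of length $r-k$.

Now let $z<a$ be a term. If its derivation involved a term larger than $a$, then $z$ would be a difference with $w\ge2a$ and $x>w/2\ge a$. Both parents would be multiples of $a$, and so would $z$, which is impossible. Therefore the terms $z\le a$ form a chain of length $k$.

Since $k<r$, this last chain does not contain $n$. So $n=an'$ with $n'\ge2$ and $\ell(n)\ge\ell(a)+\ell(n')$. The lemma follows by induction on $n$.
\end{proof}

From here until the end of the proof of Proposition~\ref{prop:moment}, all chains are primitive. Then $a_{k+1}\le a_k+a_{k-1}<2a_k$ for $1\le k<r$. In particular $a_2=3$, and for $2\le k\le r$ the vector $\mathbf x_k=(a_k,a_{k-1},a_{k-2})$ lies in the cone
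\[
\mathcal C=\{(a,b,c):\ c\le b\le2c,\ \ b\le a\le b+c\}.
\]

\subsection{Cuts}

\begin{definition}
An index $2\le k<r$ is a \emph{cut} if $a_{k+1}>3a_{k-2}$.
\end{definition}

If $r\ge3$, the index $2$ is a cut, because $a_3\ge4$.

\begin{lemma}\label{lem:cut}
Let $k$ be a cut and $(a,b,c)=\mathbf x_k$.
\begin{enumerate}\renewcommand{\labelenumi}{(\roman{enumi})}
\item Both parents of every term larger than $a$ are at least $b$.
\item No ancestor of $a$ or of $b$ is larger than $a$.
\item The first term $z>a$ not divisible by $a$ has its parents in $\{a,b\}$, and $b$ is one of them. Either $z=a+b$, or $z=2a-b\le a+c$, or $z=2b$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The parents are at least $a_{k+1}/3>c$.

(ii) Let $u$ be the earlier of $a$ and $b$, and let $v$ be the other. By (i), $u$ precedes every term larger than $a$, which proves the claim for $u$. By (i) and induction along the sequence, every term larger than $a$ that precedes $v$ is a multiple of $u$.

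Suppose that $v$ has an ancestor larger than $a$. Then some term $z\le a$, equal to $v$ or to an ancestor of $v$, has a parent larger than $a$. So $z$ is a difference, its parents $x<w$ precede $v$, and $w>a$. Hence $w$ is a multiple of $u$, and $x>w/2\ge u$. Since $x\ne v$, this forces $x>a$, so $x$ is also a multiple of $u$. Thus $u$ divides $z$. As $z\le a<2b\le2u$, we get $z=u$. But $u$ has no parent larger than $a$, a contradiction.

(iii) By Lemma~\ref{lem:growth} and (i), $z=x+y$ is a sum with $w=b$ and $x\in\{a,b\}$. If $x=b$, then $y=b$. If $x=a$, then $y=b$ or $y=a-b$. In the last case $y$ is a term smaller than $b$, so $y\le c$.
\end{proof}

Give a cut the \emph{type} $\tF$, $\tG$, or $\tH$ according to which of the three cases in (iii) occurs. Give every other index $2\le k<r$ the type $\tN$. For example, the indices $2,\dots,6$ of the chain $1,2,3,5,7,9,16,25$ have types $\tF\tG\tN\tF\tF$. Define linear maps by
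\[
\begin{aligned}
M_\tF(a,b,c)&=(a+b,a,b),& M_\tG(a,b,c)&=(a+c,a,b),\\
M_\tH(a,b,c)&=(2b,a,b),& M_\tN(a,b,c)&=(3c,a,b).
\end{aligned}
\]
If $k$ has type $T$, then, coordinate by coordinate,
\begin{equation}\label{eq:step}
\mathbf x_{k+1}\le M_T\mathbf x_k .
\end{equation}
Also, if $k$ is a cut, $k+j\le r$, and no index strictly between $k$ and $k+j$ is a cut, then
\begin{equation}\label{eq:slow}
a_{k+j}\le3^{(j+1)/3}a_k .
\end{equation}
This is clear for $j=-1,0,1$, since $2<3^{2/3}$. For larger $j$ it follows by induction from $a_{k+j}\le3a_{k+j-3}$.

\subsection{From one cut to the next}

A \emph{list over $(a,b)$} is a finite sequence in which each entry is $x+w$ or $2x-w$, with $x$ and $w$ chosen among $a$, $b$, and the previous entries.

\begin{lemma}\label{lem:list}
Let $a,b,J$ be positive integers and $Y\ge1$. At most $2^{J+1}Y$ integers in $(a,Ya]$ occur in some list over $(a,b)$ of length $J$.
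\end{lemma}

\begin{proof}
Write each entry as $pa+tb$ by following its construction, starting from $t=0$ for $a$ and $t=1$ for $b$. Let $I$ be the smallest interval containing the values of $t$ obtained so far. Since $0\in I$, the next value has the form $t'+t''-t'''$ with $t',t'',t'''\in I$. It therefore lies within distance $|I|$ of $I$, and the length of $I$ at most doubles. At the end $|I|\le2^J$ and $0,1\in I$, so $-2^J<t\le2^J$. Each of these $2^{J+1}$ values of $t$ determines a residue class modulo $a$, which has at most $Y$ members in $(a,Ya]$.
\end{proof}

\begin{proposition}[Blocks]\label{prop:block}
Let $k<k'$ be consecutive cuts and $W=k'-k$. Given $W$, the pair $(a_k,a_{k-1})$, and the type of $k$, there are at most $22^{W-1}$ possibilities for the pair $(a_{k'},a_{k'-1})$.
\end{proposition}

\begin{proof}
Put $(a,b)=(a_k,a_{k-1})$. The term $z$ of Lemma~\ref{lem:cut}(iii) is determined by the given data. It has the parent $b<a_{k'-1}$, so Lemma~\ref{lem:cut}(i), applied at $k'$, gives $z\le a_{k'}$.

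Let $S$ consist of $z$ together with those terms larger than $a$ that are $a_{k'}$, $a_{k'-1}$, or an ancestor of one of them. By Lemma~\ref{lem:cut}(ii) at $k'$, we have $S\subset\{a_{k+1},\dots,a_{k'}\}$, so $|S|\le W$. Write $z$ first, then the other members of $S$ in the order of the chain, and then repeat $z$ until there are $W$ entries. By Lemma~\ref{lem:cut}(i) and (iii) at $k$, this is a list over $(a,b)$. The list determines $a_{k'}$ and $a_{k'-1}$, which are the two largest members of $S\cup\{a\}$.

For $j\ge2$ the $j$th entry is formed from $m=j+1$ available numbers, so it has at most $m(m+1)/2+m(m-1)$ possibilities. For $j=2,3,4$ this bound is $12$, $22$, $35$. Hence for $W=1,2,3,4$ there are at most $1$, $12$, $264$, $9240$ lists, and the proposition holds.

For $W\ge5$ we count the two values directly. Both exceed $a$, so by \eqref{eq:slow} and Lemma~\ref{lem:list} the number of pairs is at most
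\[
2^{W+1}3^{(W+1)/3}\cdot2^{W+1}3^{W/3}=4^{W+1}3^{(2W+1)/3}.
\]
At $W=5$ this is less than $230100<22^4$, and each increase of $W$ multiplies it by $4\cdot3^{2/3}<22$.
\end{proof}

\section{The lower bound}\label{sec:lower}

By Proposition~\ref{prop:block}, each index of type $\tN$ multiplies the number of possible values by at most $22$. To measure the growth lost at each type of index, put
\[
P=\varphi a+b,\qquad Q=\frac{a+3\varphi c}{\sqrt2},\qquad R=\frac32(\varphi b+c).
\]
The form $P$ is multiplied by exactly $\varphi$ under $M_\tF$. The forms $Q$ and $R$ are multiples of $P\circ M_\tN$ and $P\circ M_\tN^2$.

\begin{lemma}\label{lem:forms}
For $f\in\{P,Q,R\}$ and each type $T$, the form $f\circ M_T$ is bounded above on $\mathcal C$ by the corresponding entry of the following table.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|cccc}
&\tF&\tG&\tH&\tN\\\hline
P&\varphi P&1.53\,\frac{P+Q}2&1.47\,\frac{P+R}2&\sqrt2\,Q\\
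Q&1.61\,\frac{P+3R}4&1.5\,\frac{P+3R}4&1.53\,R&\sqrt2\,R\\
R&1.5\,P&1.5\,P&1.5\,P&1.5\,P
\end{array}
\]
Each entry is a constant $C_{f,T}$ times a convex combination of $P,Q,R$. For each $f$,
\begin{equation}\label{eq:rows}
C_{f,\tF}^{40}+C_{f,\tG}^{40}+C_{f,\tH}^{40}+22\,C_{f,\tN}^{40}\le\Lambda:=1.23\,\varphi^{40},
\end{equation}
and $2^{28}<\Lambda<2^{28.07}$.
\end{lemma}

The proof is a check on the four edges of $\mathcal C$ and is given in Appendix~\ref{app:num}.

\begin{proposition}\label{prop:moment}
The series $\displaystyle\sum_{n\ge2}n^{40}\,2^{-28.07\,\ell_0(n)}$ converges.
\end{proposition}

\begin{proof}
\emph{Words of types.} Let $k\ge2$, let $\omega$ be a word of length $k-2$ in the four types, and let $N(\omega)$ be its number of letters $\tN$. For $f\in\{P,Q,R\}$ let $m_f(\omega)$ be the maximum of $f(\mathbf x_k)$ over the primitive chains of length at least $k$ whose indices $2,\dots,k-1$ have the types $\omega$. The maximum exists because $a_k\le2^k$. We put $m_f(\omega)=0$ if there is no such chain.

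Write the entry $(f,T)$ of the table as $C_{f,T}\sum_g\theta_gg$, where $g$ runs over $P,Q,R$, $\theta_g\ge0$, and $\sum_g\theta_g=1$. The forms have nonnegative coefficients, so \eqref{eq:step} and Lemma~\ref{lem:forms} give $m_f(\omega T)\le C_{f,T}\sum_g\theta_gm_g(\omega)$. By convexity,
\[
m_f(\omega T)^{40}\le C_{f,T}^{40}\sum_g\theta_g\,m_g(\omega)^{40}.
\]
Put $Z_f(k)=\sum_{|\omega|=k-2}22^{N(\omega)}m_f(\omega)^{40}$. Summing over $\omega$ and $T$ and using \eqref{eq:rows}, we obtain $Z_f(k+1)\le\Lambda\max_gZ_g(k)$. Hence $Z_P(k)=O(\Lambda^k)$.

\emph{Pairs at a cut.} Let $\mathcal A_k$ be the set of pairs $(a_k,a_{k-1})$ that occur in primitive chains for which $k$ is a cut. The word $\omega$ of such a chain determines the earlier cuts and their types, and a block of length $W$ contains $W-1$ letters $\tN$. The pair at the first cut is $(3,2)$. By Proposition~\ref{prop:block}, at most $22^{N(\omega)}$ members of $\mathcal A_k$ arise from a given $\omega$, and each has $a_k\le m_P(\omega)$. Therefore
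\begin{equation}\label{eq:pairs}
\sum_{(a,b)\in\mathcal A_k}a^{40}\le Z_P(k)=O(\Lambda^k).
\end{equation}

\emph{Arbitrary terms.} Let $n=a_i\ge4$ be a term of a primitive chain of length $r$. Let $k$ be the last cut with $k<i$, and put $J=r-k$ and $Y=3^{(J+1)/3}$. By \eqref{eq:slow}, $a_k<n\le Ya_k$. By Lemma~\ref{lem:cut}(i), the $J$ terms larger than $a_k$, in the order of the chain, form a list over $(a_k,a_{k-1})$. So for given $J$ and $(a_k,a_{k-1})$, Lemma~\ref{lem:list} leaves at most $2^{J+1}Y$ possibilities for $n$. With \eqref{eq:pairs} this gives
\[
\sum_{\substack{n\ge4\\ \ell_0(n)=r}}n^{40}\ll\sum_{J=1}^{r-2}\Lambda^{r-J}\,2^J\,3^{41J/3}\ll\Lambda^r,
\]
because $2\cdot3^{41/3}<2^{23}<\Lambda$. Now multiply by $2^{-28.07r}$ and sum over $r$, using $\Lambda<2^{28.07}$.
\end{proof}

\begin{theorem}\label{thm:lower}
There is $\kappa>0$ such that $O(X^{1-\kappa})$ integers $n\le X$ satisfy $\ell(n)\le1.46\lg n$. Only $O(X^{0.99})$ of them are prime.
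\end{theorem}

\begin{proof}
Let $Z\ge2$ be an upper bound for the series in Proposition~\ref{prop:moment}. Let $\Omega(n)$ count the prime factors of $n$ with multiplicity. By Lemma~\ref{lem:split}, for $T\ge1$,
\[
\sum_{\substack{n\ge2\\ \Omega(n)\le T}}n^{40}\,2^{-28.07\,\ell(n)}\le\sum_{1\le t\le T}Z^t\le2Z^T .
\]
We have $28.07\cdot1.46=40.9822$. So an integer $2\le n\le X$ with $\ell(n)\le1.46\lg n$ has summand at least $X^{-0.9822}$, and at most $2Z^TX^{0.9822}$ such integers have $\Omega(n)\le T$. Taking $T=1$ proves the statement for primes.

For the general statement take $T=\eta\log X$ with $\eta=1/(100\log Z)$, which makes this count $O(X^{0.9922})$. By Mertens' theorem, the number of $n\le X$ with $\Omega(n)>T$ is at most
\[
\Bigl(\frac23\Bigr)^TX\sum_{n\le X}\frac{(3/2)^{\Omega(n)}}n\le\Bigl(\frac23\Bigr)^TX\prod_{p\le X}\Bigl(1-\frac3{2p}\Bigr)^{-1}\ll X^{1-\eta\log(3/2)}(\log X)^{3/2}.
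\]
Both counts save a power of $X$.
\end{proof}

\section{An upper bound for every \texorpdfstring{$n$}{n}}\label{sec:all}

\subsection{A mixed ladder}

Suppose a Lucas chain contains $d$, $y$, and $y+d$. For $b\in\{2,3\}$ and $0\le e<b$, the \emph{move} $(b,e)$ extends it so that it contains $y'=by+ed$ and $y'+d$. The move adjoins the following sums in order, omitting any that are already present.
\begin{center}
\begin{tabular}{@{}clc@{}}
\toprule
move & new terms & cost\\
\midrule
$(2,0)$ & $2y+d,\ \ 2y$ & 2\\
$(2,1)$ & $2y+d,\ \ 2y+2d$ & 2\\
$(3,1)$ & $2y+d,\ \ 3y+d,\ \ 3y+2d$ & 3\\
$(3,0)$ & $2y+d,\ \ 3y+d,\ \ 2y,\ \ 3y$ & 4\\
$(3,2)$ & $2y+d,\ \ 3y+2d,\ \ 2y+2d,\ \ 3y+3d$ & 4\\
\bottomrule
\end{tabular}
\end{center}
For instance, $3y+d=(2y+d)+y$ uses the difference $y+d$, and $3y+2d=(2y+d)+(y+d)$ uses the difference $y$. The binary moves with $d=1$ are Montgomery's ladder, and they give $L(n)\le2\lg n+1$. The move $(3,1)$ is cheaper than the ladder, since $3<2\lg3$.

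Let $B=2^{4K}3^{3K}=432^K$ and $0\le u<B$. Any ordering $b_1,\dots,b_{7K}$ of the prime factors of $B$ gives an expansion $u=e_1+b_1e_2+b_1b_2e_3+\cdots$ with $0\le e_i<b_i$. The moves $(b_i,e_i)$, applied from $i=7K$ down to $i=1$, replace $y$ by $By+ud$. Let $c_B(u)\le20K$ be their least total cost over all orderings, and let $\bar c_B$ be the mean of $c_B(u)$ over $u$.

\begin{lemma}\label{lem:mean}
As $K\to\infty$, $\bar c_B\le17K+o(K)$.
\end{lemma}

\begin{proof}
Let $u_0$ be Haar distributed in the product $\Z_2\times\Z_3$ of the $2$-adic and $3$-adic integers. Put $b_i=3$ if $u_{i-1}\equiv1\pmod3$ and $b_i=2$ otherwise. Define $e_i$ and $u_i$ by $u_{i-1}=e_i+b_iu_i$ with $0\le e_i<b_i$.

Given the residues of $u_0,\dots,u_i$ modulo $3$, the element $u_i$ is uniformly distributed on its class modulo $3$. This follows by induction on $i$. If $b_i=3$, then $u_i$ is Haar distributed. If $b_i=2$, then $e_i$ is a fair bit, and $u_i$ is uniform on the class $e_i-u_{i-1}$ modulo $3$. Since $u_{i-1}\equiv0$ or $2$ in this case, that class is $1$ for exactly one value of $e_i$.

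So $(b_i)$ is a Markov chain in which a $3$ is followed by a $3$ with probability $\frac13$, and a $2$ is followed by a $3$ with probability $\frac12$. The stationary frequency of $3$ is $\frac37$.

Follow this rule until either the $4K$ twos or the $3K$ threes of $B$ are used up, and then take the remaining factors in increasing order. This ordering depends only on $u_0$ modulo $B$, which is uniform. By the law of large numbers, the expected number of threes left over is $o(K)$. Every two costs $2$, every three chosen by the rule costs $3$, and every leftover three costs at most $4$.
\end{proof}

\subsection{Choosing the difference}

We use Weyl's inequality \cite[Lemma~2.4]{Vaughan} in the following form. If $g$ is a real polynomial of degree $D\ge2$ whose leading coefficient is a reduced fraction with denominator $q$, then
\begin{equation}\label{eq:weyl}
\Bigl|\sum_{x=1}^Ve^{2\pi ig(x)}\Bigr|\ll_{D,\varepsilon}V^{1+\varepsilon}\bigl(q^{-1}+V^{-1}+qV^{-D}\bigr)^{2^{1-D}}.
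\end{equation}

\begin{theorem}\label{thm:all}
As $n\to\infty$, $L(n)\le(17/\lg432+o(1))\lg n$.
\end{theorem}

\begin{proof}
Since $L(2n)\le L(n)+1$ and $L(3n)\le L(n)+2$, factors $2$ and $3$ cost less than the asserted rate. So we may assume that $\gcd(n,6)=1$. Fix $B=432^K$ and $0<\eta<\frac14$, let $n$ be large, and put
\[
m=\lfloor\log_Bn\rfloor,\qquad k=\lceil\eta m\rceil,\qquad V=B^k,\qquad J=m-2k-1 .
\]

\emph{The chain.} For $1\le x\le V$ put $d=1+Vx$. Then $d$ is coprime to $B$, and $B^Jd\le2B^{m-1}<n$. Let $0\le U<B^J$ satisfy $dU\equiv n\pmod{B^J}$, and let $u_0,\dots,u_{J-1}$ now denote its digits in base $B$. Then $n=B^Jy+Ud$ with $0<y<B^{2k+2}$. Three binary ladders give a Lucas chain of length $O_B(k)$ containing $d$, $y$, and $y+d$. Replacing $y$ by $By+u_jd$ for $j=J-1,\dots,0$ leads to $n$. Hence, for every $x$,
\begin{equation}\label{eq:digits}
L(n)\le\sum_{j<J}c_B(u_j)+O_B(k).
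\end{equation}

\emph{The digits.} For $0\le j<J$ write $j+1=Dk+s$ with $1\le s\le k$, so that $0\le D\le1/\eta$. The inverse of $d$ modulo $B^{j+1}$ is $\sum_{i=0}^D(-Vx)^i$. Thus $u_j=\lfloor B\{g_j(x)\}\rfloor$, where $\{\cdot\}$ is the fractional part and
\[
g_j(x)=\frac n{B^{j+1}}\sum_{i=0}^D(-Vx)^i
\]
has degree $D$ and leading coefficient $\pm n/B^s$. Call $j$ \emph{good} if $D\ge1$ and $s\ge\eta k$. At most $2k$ indices are not good.

Let $j$ be good and let $h\ne0$ be a fixed integer. As $n$ is coprime to $B$, the leading coefficient of $hg_j$ has a reduced denominator $q$ with $q\mid V$ and $q\ge V^\eta/|h|$. If $D=1$, the sum $\sum_{x=1}^Ve^{2\pi ihg_j(x)}$ vanishes once $q>1$. If $D\ge2$, it is $o(V)$ by \eqref{eq:weyl}, uniformly in $j$. By Weyl's criterion, each value of $u_j$ is taken for $(1/B+o(1))V$ choices of $x$, uniformly over the good $j$.

Averaging \eqref{eq:digits} over $x$ now gives $L(n)\le(\bar c_B+O_B(\eta)+o(1))\log_Bn$. Let $\eta\to0$, then let $K\to\infty$ and apply Lemma~\ref{lem:mean}.
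\end{proof}

\section{The typical length}\label{sec:typical}

For a word $\mathbf d=(d_1,\dots,d_k)$ of positive integers put $q_{-1}=0$, $q_0=1$, and $q_i=d_iq_{i-1}+q_{i-2}$. Then $q(\mathbf d)=q_k$ is the denominator of $[0;d_1,\dots,d_k]$. Write $\Sigma(\mathbf d)=d_1+\dots+d_k$.

The numbers $jq_{i-1}+q_{i-2}$, for $1\le i\le k$ and $1\le j\le d_i$, form a Lucas chain \cite{Mont83}. Indeed, each one after the first is the sum of $(j-1)q_{i-1}+q_{i-2}$ and $q_{i-1}$. The difference of these two is $(j-2)q_{i-1}+q_{i-2}$ if $j\ge2$, and $(d_{i-1}-1)q_{i-2}+q_{i-3}$ if $j=1$; in both cases it is zero or an earlier term. Therefore
\begin{equation}\label{eq:cf}
L(q(\mathbf d))\le\Sigma(\mathbf d).
\end{equation}

Let $\mathcal W$ be the set of words over the alphabet $\{1,2,3,4\}$. We import two theorems.
\begin{itemize}
\item Kan \cite[Thm.~1.4]{Kan}: suppose that the infinite continued fractions over a finite alphabet form a set of Hausdorff dimension $\delta\ge(\sqrt{40}-4)/3$. Then, for some $c>0$, all but $O(Xe^{-c\sqrt{\log X}})$ admissible integers in $[X/2,X]$ are the denominators of $\gg X^{2\delta-1.001}$ reduced fractions with partial quotients in the alphabet.
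\item Pollicott and Vytnova \cite[Thm.~4.14]{PV}: for the alphabet $\{1,2,3,4\}$ one has $\delta>0.7889$.
\end{itemize}
Here an integer is admissible if it is congruent to such a denominator for every modulus. For an alphabet containing $1$ and $2$ all integers are admissible \cite[proof of Thm.~C]{CK}. So all but $O(Xe^{-c\sqrt{\log X}})$ integers in $[X/2,X]$ equal $q(\mathbf d)$ for $\gg X^{0.5768}$ words $\mathbf d\in\mathcal W$.

\begin{lemma}\label{lem:transfer}
With $\lambda=1.186$, the series $\sum_{\mathbf d\in\mathcal W}\lambda^{\Sigma(\mathbf d)}q(\mathbf d)^{-2}$ converges.
\end{lemma}

\begin{proof}
The maps $x\mapsto1/(d+x)$, $1\le d\le4$, send $I=[\frac15,\frac56]$ into itself. For functions on $I$ put
\[
\mathcal Lf(x)=\sum_{d=1}^4\frac{\lambda^d}{(d+x)^2}\,f\Bigl(\frac1{d+x}\Bigr).
\]
Take $f(x)=(1+\beta x)^{-2}$ with $\beta=0.48$. Then
\begin{equation}\label{eq:ratio}
\frac{\mathcal Lf(x)}{f(x)}=\sum_{d=1}^4\lambda^d\Bigl(\frac{d+\beta+x}{1+\beta x}\Bigr)^{-2}.
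\end{equation}
Each expression in parentheses is a positive affine function of $1/(1+\beta x)$. So \eqref{eq:ratio} is convex in that variable and is largest at an endpoint of $I$. Both endpoint values are below $0.999$ (Appendix~\ref{app:num}), so $\mathcal L^kf\le0.999^kf$.

On the other hand, $\mathcal L^kf(x)$ is the sum, over the words of length $k$, of $\lambda^{\Sigma(\mathbf d)}(q_k+q_{k-1}x)^{-2}$ times a value of $f$ on $I$. Since $q_k+q_{k-1}x\le2q_k$ and $\frac12\le f\le1$ on $I$, these words contribute at most $8\cdot0.999^k$ to the series.
\end{proof}

\begin{theorem}\label{thm:typical}
For some $c>0$, all but $O(Xe^{-c\sqrt{\log X}})$ integers $n\le X$ satisfy $L(n)\le1.72\lg n$.
\end{theorem}

\begin{proof}
Call $\mathbf d\in\mathcal W$ \emph{long} if $\Sigma(\mathbf d)>1.72\lg q(\mathbf d)$. Since $1.72\lg\lambda>0.42325$, a long word with $q(\mathbf d)\le X$ contributes at least $X^{-1.57675}$ to the series of Lemma~\ref{lem:transfer}. So there are $O(X^{1.57675})$ such words.

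If $L(n)>1.72\lg n$, then by \eqref{eq:cf} every word with denominator $n$ is long. Outside Kan's exceptional set, each such $n\in[X/2,X]$ accounts for $\gg X^{0.5768}$ long words, so there are $O(X^{0.99995})$ such $n$. Summing over dyadic intervals, and decreasing $c$, completes the proof.
\end{proof}

Theorem~\ref{thm:C} follows from Theorems~\ref{thm:lower} and~\ref{thm:typical}. Its exceptional set has size $o(X/\log X)$, which gives the statement for primes.

\section{Open problems}\label{sec:open}

\begin{enumerate}
\item \emph{The typical constant.} Does $L(n)/\lg n$ converge along a set of density one? By Theorem~\ref{thm:C} a limit would lie in $[1.46,1.72]$.
\item \emph{The worst case.} Determine $\limsup L(n)/\lg n$, which lies in $[1.46,1.942]$ by Theorems~\ref{thm:A} and~\ref{thm:B}.
\item \emph{Subtractions.} Is $L(n)-\ell(n)=o(\log n)$?
\item \emph{The cheapest primes.} Is $\liminf L(p)/\log_\varphi p=1$ along the primes? This would follow from the existence of infinitely many Fibonacci primes.
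\end{enumerate}

\appendix
\section{Numerical verifications}\label{app:num}

\subsection{Proof of Lemma~\ref{lem:forms}}

The entry $(P,\tF)$, the column $\tN$, and the row $R$ are identities. The five other entries are linear inequalities. The section $c=1$ of $\mathcal C$ is a parallelogram, so it suffices to check them at its vertices
\[
v_1=(1,1,1),\qquad v_2=(2,1,1),\qquad v_3=(2,2,1),\qquad v_4=(3,2,1).
\]
To four decimal places, the three forms take the following values.
\begin{center}
\begin{tabular}{@{}ccccc@{}}
\toprule
&$v_1$&$v_2$&$v_3$&$v_4$\\
\midrule
$P$&2.6180&4.2361&5.2361&6.8541\\
$Q$&4.1395&4.8466&4.8466&5.5537\\
$R$&3.9271&3.9271&6.3541&6.3541\\
\bottomrule
\end{tabular}
\end{center}
In the next table, each cell shows $f\circ M_T$ rounded up, followed by the claimed bound rounded down.
\begin{center}\small
\begin{tabular}{@{}llcccc@{}}
\toprule
$(f,T)$&$f\circ M_T$&$v_1$&$v_2$&$v_3$&$v_4$\\
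\midrule
$(P,\tG)$&$\varphi^2a+\varphi c$&4.24, 5.16&6.86, 6.94&6.86, 7.71&9.48, 9.49\\
$(P,\tH)$&$a+2\varphi b$&4.24, 4.81&5.24, 5.99&8.48, 8.51&9.48, 9.70\\
$(Q,\tF)$&$(a+b+3\varphi b)/\sqrt2$&4.85, 5.79&5.56, 6.44&9.70, 9.78&10.41, 10.43\\
$(Q,\tG)$&$(a+c+3\varphi b)/\sqrt2$&4.85, 5.39&5.56, 6.00&8.99, 9.11&9.70, 9.71\\
$(Q,\tH)$&$(2+3\varphi)b/\sqrt2$&4.85, 6.00&4.85, 6.00&9.70, 9.72&9.70, 9.72\\
\bottomrule
\end{tabular}
\end{center}
For \eqref{eq:rows} we use
\begin{gather*}
(1.61/\varphi)^{40}<0.82,\qquad(1.53/\varphi)^{40}<0.107,\qquad(1.5/\varphi)^{40}<0.049,\\
(1.47/\varphi)^{40}<0.022,\qquad22\,(\sqrt2/\varphi)^{40}<0.101 .
\end{gather*}
After division by $\varphi^{40}$, the sums for $P$, $Q$, $R$ are therefore less than
\[
1+0.107+0.022+0.101=1.23,\qquad0.82+0.049+0.107+0.101=1.077,\qquad25\cdot0.049=1.225 .
\]
Finally $\lg\Lambda=\lg1.23+40\lg\varphi=28.068\ldots$. \qed

\subsection{The endpoint values in Lemma~\ref{lem:transfer}}

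At $x=\frac15$ and $x=\frac56$ we have $(1+\beta x)^2=1.201216$ and $1.96$. Rounding the four numbers $\lambda^d(d+\beta+x)^{-2}$ up, the values of \eqref{eq:ratio} are at most
\begin{align*}
1.201216\,(0.42022+0.19584+0.12319+0.09034)&<0.9966,\\
1.96\,(0.22163+0.12813+0.08967+0.07009)&<0.9987 .
\end{align*}
The bound $1.72\lg\lambda>0.42325$ used in Theorem~\ref{thm:typical} follows from $\lg1.186>0.2461$.

\end{document}
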